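\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm,bm,mathtools,dsfont}
\usepackage[T1]{fontenc}
\usepackage[round]{natbib}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\mE}{\mathbb{E}}
\newcommand{\mV}{\mathrm{Var}}
\newcommand{\bX}{\bm{X}}
\newcommand{\hs}{\widehat{s}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator*{\argmin}{arg\,min}

\title{A short proof of local minimax optimality\\ for argmin confidence sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{kim2025} proposed a sample-splitting test of whether a given coordinate of a mean vector is the smallest. Their main theorem says that for sub-Gaussian data in any dimension, the test attains the minimax separation rate $\sqrt{(1\vee\log\tau)/n}$ without knowing the size $\tau$ of the confusion set. We give a short, self-contained proof of this theorem. The upper bound follows from one inclusion of events, two uses of Markov's inequality and one union bound. The same argument covers both the plug-in and the noise-adjusted selection rule, and it bounds the type~II error at every sample size. It also avoids a step of the original proof that fails for the noise-adjusted rule. Proofs of asymptotic validity and of the matching lower bound are included.
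\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\bX_1,\ldots,\bX_{2n}$ be independent copies of a random vector $\bX\sim P$ in $\mathbb{R}^d$ with mean $\bm{\mu}$, where $n,d\geq2$. When the coordinates record the losses of $d$ models on a common test point, the best models are those in
\[
\Theta=\Theta(P)\coloneqq\argmin_{k\in[d]}\mu_k .
\]
To quantify the uncertainty about $\Theta$, one constructs for each $r\in[d]$ a test $\psi_r$ of
\[
H_0: r\in\Theta\qquad\text{against}\qquad H_1: r\notin\Theta,
\]
and reports the indices that are not rejected. The test of \citet{kim2025} chooses a competitor $\hs$ on one half of the sample and compares $r$ with $\hs$ by a $t$-test on the other half. It is \emph{dimension-agnostic} (DA): its asymptotic level is correct along every sequence of dimensions $d=d_n$.

\paragraph{Formal goal.}
We aim to prove the main result of \citet{kim2025}, namely that this test is locally minimax optimal. The result consists of an upper bound for two selection rules (their Theorem~3.1) and a matching lower bound (their Theorem~3.3), and it carries over to confidence sets (their Corollaries~3.2 and~3.4). These four statements keep their numbers below. We allow arbitrary dimension, ties and dependence between coordinates, and the upper bound assumes no lower bound on any variance.

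\paragraph{Related work.}
The only earlier proof that we know of is in \citet[Appendices~A.2 and~A.4]{kim2025}. Most of it concerns the upper bound, and its strategy is to locate the selected index. It distinguishes whether $\mu_{\hs}$ is close to the minimum, moderately far from it or very far from it, and it argues that the last case is unlikely. This is done first for the plug-in rule. A longer argument then treats the noise-adjusted rule through ratios of sample standard deviations and a comparison with the plug-in rule. In all, the proof uses eight auxiliary events, four of which are simultaneous deviation bounds.

Several of our ingredients are borrowed. Confusion sets appear in the power analysis of \citet{zhang2024}, and we use the version of \citet{kim2025}. Both papers separate the indices in this set from those far above the minimum. Summing gap-dependent exponential tails over poor competitors is standard in best-arm identification; see \citet[Proposition~1]{bubeck2011}. Proving validity by conditioning on one half of the sample is the method of \citet{kim2024}, which \citet{takatsu2025} also applied to argmin inference. Our lower bound uses the Gaussian configuration of \citet{kim2025} and the second-moment method of \citet{ingster1987}, and we only shorten the calculation. For bounded data, \citet{painsky2026} obtains finite-sample coverage with different confidence sets.

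\paragraph{Our contributions.}
The new part of this paper is the proof of the upper bound. We do not try to show that $\hs$ is nearly the best competitor. We show that $\hs$ \emph{appears} to beat $r$ by a wide margin, and that no poor competitor appears to do so. This has three consequences.
\begin{itemize}
\item[(i)] \emph{One argument for both rules.} The selection rule enters through a single comparison with a fixed minimizer. No ratio of sample variances has to be controlled.
\item[(ii)] \emph{A finite-sample bound.} The type~II error is bounded explicitly for all $n$ and $d$.
\item[(iii)] \emph{A repaired step.} The noise-adjusted rule can select an index very far from the minimum with probability tending to one, contrary to an intermediate claim in the original proof. Our argument does not need that claim.
\end{itemize}

\paragraph{Organization.}
Section~\ref{sec:test} describes the test and its level. Section~\ref{sec:power} states the upper and lower bounds, and Section~\ref{sec:conclusion} discusses their scope. Appendix~\ref{app:proofs} contains all the proofs.

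\paragraph{Notation.}
We write $[d]=\{1,\ldots,d\}$, $a\vee b=\max(a,b)$ and $a\wedge b=\min(a,b)$, and we set $\log0=-\infty$. The level $\alpha\in(0,1)$ is fixed, and $z$ is the $1-\alpha$ quantile of $N(0,1)$. A test equals $1$ when it rejects. Once $r$ is given, the index $k$ ranges over $[d]\setminus\{r\}$.

\section{Dimension-agnostic argmin test}\label{sec:test}

We first write the test of \citet{kim2025} in a form that covers both selection rules.

\subsection{The procedure}

Call $\bX_1,\ldots,\bX_n$ half $1$ and $\bX_{n+1},\ldots,\bX_{2n}$ half $2$. Define the \emph{margin} of competitor $k$ by
\[
\theta_k\coloneqq\sqrt n\,(\mu_r-\mu_k).
\]
For $j\in\{1,2\}$, consider the $n$ differences $X_{i,r}-X_{i,k}$ in half $j$. Let $Y_k^{(j)}$ be $\sqrt n$ times their average, so that $\mE Y_k^{(j)}=\theta_k$. Let $S_k^{(j)}$ be their sample standard deviation, with divisor $n$ or $n-1$.
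\begin{enumerate}
\item \textbf{Selection.} Let $\hs$ be the smallest index that maximizes $Y_k^{(2)}/w_k$, where
\[
w_k\coloneqq
\begin{cases}
1 & \text{for the plug-in rule},\\
1\vee\bigl(S_k^{(2)}/\kappa\bigr) & \text{for the noise-adjusted rule},
\end{cases}
\]
and $\kappa>0$ is a fixed constant.
\item \textbf{Inference.} Set $\psi_r\coloneqq\mathds{1}\bigl\{Y_{\hs}^{(1)}>z\,S_{\hs}^{(1)}\bigr\}$.
\end{enumerate}
\citet{kim2025} write the noise-adjusted denominator as $S_k^{(2)}\vee\kappa=\kappa w_k$, which selects the same index. The associated confidence set is $\widehat\Theta_{\mathrm{DA}}\coloneqq\{r\in[d]:\psi_r=0\}$.

\subsection{Asymptotic validity}

Let $\xi_k$ be the difference between coordinates $r$ and $k$ of $\bX$, standardized to have mean zero and variance one. As in \citet{kim2025}, the null class $\mathcal P_{0,r}$ consists of distributions with $r\in\Theta$ for which every $\xi_k$ is well defined, and it is assumed to satisfy
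\begin{equation}\label{eq:moment}
M_n\coloneqq\sup_{P\in\mathcal P_{0,r}}\max_k\,
\mE_P\Bigl[\xi_k^2\Bigl(1\wedge\frac{|\xi_k|}{\sqrt n}\Bigr)\Bigr]\longrightarrow0 .
\end{equation}

\begin{proposition}\label{prop:valid}
Under \eqref{eq:moment}, for either selection rule and every sequence $(d_n)$,
\[
\limsup_{n\to\infty}\sup_{P\in\mathcal P_{0,r}}P(\psi_r=1)\leq\alpha .
\]
\end{proposition}

This is the validity statement that minimax optimality requires, and we derive it from Lindeberg's theorem. Theorem~2.1 of \citet{kim2025} also gives a rate for the normal approximation by quoting \citet{bentkus1996}. We neither use nor reprove that rate.

\section{Power analysis}\label{sec:power}

Fix a positive sequence $C_n\to\infty$. Let $\mu_\star$ be the smallest coordinate of $\bm\mu$. For $r\notin\Theta$, the \emph{confusion set} is
\begin{equation}\label{eq:confusion}
\mathbb C_r\coloneqq\biggl\{k\neq r:\ \frac{\mu_r-\mu_\star}{2}\leq\mu_k-\mu_\star\leq C_n\sqrt{\frac{\log d}{n}}\biggr\}.
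\end{equation}
Fix $\sigma>0$, and let $\mathcal P$ be the class of distributions such that
\begin{equation}\label{eq:subg}
\mE_P\exp\bigl(\langle\bm v,\bX-\bm\mu\rangle\bigr)\leq\exp\bigl(\sigma^2\|\bm v\|_2^2/2\bigr)
\qquad\text{for all }\bm v\in\mathbb R^d .
\end{equation}
For $\varepsilon>0$ and $\tau\in\{0,\ldots,d-2\}$, the local alternatives and the critical radius are
\[
\mathcal P_{1,r}(\varepsilon;\tau)\coloneqq\bigl\{P\in\mathcal P:\mu_r-\mu_\star\geq\varepsilon,\ |\mathbb C_r|=\tau\bigr\},
\qquad
\varepsilon^\star\coloneqq\sqrt{\ell/n},\qquad \ell\coloneqq1\vee\log\tau .
\]
All of $d,r,\tau$ and $\varepsilon$ may depend on $n$.

\paragraph{Remarks on the definitions.}
\begin{itemize}
\item \citet{kim2025} explicitly remove the minimizers from $\mathbb C_r$. The left inequality in \eqref{eq:confusion} already excludes them, so the two sets agree.
\item Their displayed sub-Gaussian condition leaves out the centering by $\bm\mu$. The centering is intended, since otherwise the condition forces $\bm\mu=\bm0$.
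\end{itemize}

\subsection{Upper bound}

Put $\nu\coloneqq\sqrt2\,\sigma$. Let $K\coloneqq1$ for the plug-in rule and $K\coloneqq1+\nu/\kappa$ for the noise-adjusted rule.

\begin{theorem}\label{thm:upper}
Let $\varepsilon\geq C_n'\varepsilon^\star$ with $C_n'>0$, and put $A_n\coloneqq C_n\wedge C_n'$. For either selection rule, every $P\in\mathcal P_{1,r}(\varepsilon;\tau)$ and every $\eta\in(0,1/2]$,
\begin{equation}\label{eq:finite}
P(\psi_r=0)\leq2K\eta+\frac{(2+|z|)\,\nu}{\eta A_n}+4\cdot2^{-(\eta A_n)^2/(2\nu^2)} .
\end{equation}
In particular, if $C_n'\to\infty$, then
\[
\lim_{n\to\infty}\inf_{P\in\mathcal P_{1,r}(\varepsilon;\tau)}P(\psi_r=1)=1 .
\]
\end{theorem}

The limit is Theorem~3.1 of \citet{kim2025}, and \eqref{eq:finite} strengthens it. Given $\beta\in(0,1)$, take $\eta=\beta/(4K)$. Then the type~II error is at most $\beta$ as soon as $A_n$ exceeds a constant depending only on $\alpha,\beta,\sigma$ and $\kappa$.

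The proof uses a threshold $t$ equal to the fraction $\eta$ of the largest margin, and calls a competitor poor if its margin is at most $t$. The test can fail in only three ways:
\begin{itemize}
\item[(I)] a fixed best competitor has selection score at most $2t$;
\item[(II)] the $t$-test misses a margin larger than $t$;
\item[(III)] some poor competitor has observed margin larger than $2t$.
\end{itemize}
Each of the first two concerns a single competitor, so Markov's inequality suffices. The third does not involve the selection rule or any sample variance, so a plain union bound suffices.

\begin{corollary}\label{cor:upper}
If $\varepsilon\geq C_n'\varepsilon^\star$ and $C_n'\to\infty$, then
$\inf_{P\in\mathcal P_{1,r}(\varepsilon;\tau)}P(r\notin\widehat\Theta_{\mathrm{DA}})\to1$.
\end{corollary}

\subsection{Lower bound}

Here, as in \citet{kim2025}, the null class contains the distributions $N(\bm\mu,\sigma^2\bm I_d)$ with $r\in\Theta$. For these, the expectation in \eqref{eq:moment} is $O(n^{-1/2})$. Let $\Psi_\alpha$ be the set of sequences of tests $\psi$ with $\limsup_n\sup_{P\in\mathcal P_{0,r}}P(\psi=1)\leq\alpha$.

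\begin{theorem}\label{thm:lower}
Let $\beta\in(0,1-\alpha)$, $c\coloneqq\sigma(1-\alpha-\beta)/2$ and $0<\varepsilon\leq c\,\varepsilon^\star$. For each $n$ with $C_n\geq\sigma$, there is a null distribution $P_0=N(\bm\mu^{(0)},\sigma^2\bm I_d)$ such that every test $\psi$ satisfies
\begin{equation}\label{eq:lower}
\sup_{P\in\mathcal P_{1,r}(\varepsilon;\tau)}P(\psi=0)\geq\beta+\alpha-P_0(\psi=1).
\end{equation}
In particular, every $\psi\in\Psi_\alpha$ satisfies
\[
\liminf_{n\to\infty}\sup_{P\in\mathcal P_{1,r}(\varepsilon;\tau)}P(\psi=0)\geq\beta .
\]
\end{theorem}

This includes the range $\alpha<1/2$, $\beta<1-2\alpha$ of \citet{kim2025}. They place an infimum over $\Psi_\alpha$ inside the limit. An asymptotic level does not constrain a test at any one $n$, so that infimum must be read either sequence by sequence or over tests with a common size bound $\alpha+o(1)$. Inequality \eqref{eq:lower} proves both readings.

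\begin{corollary}\label{cor:lower}
Let $\beta$ and $\varepsilon$ be as in Theorem~\ref{thm:lower}. If the confidence sets $\widehat\Theta$ satisfy
$\liminf_n\inf_{P\in\mathcal P}\inf_{j\in\Theta(P)}P(j\in\widehat\Theta)\geq1-\alpha$, then
\[
\limsup_{n\to\infty}\inf_{P\in\mathcal P_{1,r}(\varepsilon;\tau)}P(r\notin\widehat\Theta)\leq1-\beta .
\]
\end{corollary}

The test $\psi_r$ belongs to $\Psi_\alpha$ by Proposition~\ref{prop:valid}, and it does not use $\tau$. Theorems~\ref{thm:upper} and~\ref{thm:lower} therefore show that it attains the minimax separation rate for every $\tau$, which is local minimax optimality.

\section{Conclusion}\label{sec:conclusion}

The DA argmin test has optimal power because its selected competitor beats $r$ clearly, even when that competitor is far from the best. The proof uses only two properties of the weights: all are at least one, and the weight of a fixed minimizer has mean at most $K$. It therefore covers any other weights computed from half $2$ that have these properties.

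We have not treated the extensions in Sections~4 and~5 of \citet{kim2025}. Their Theorem~4.1 asserts the same rate for median-of-means selection under bounded variances alone. Appendix~\ref{app:examples} shows that this assertion needs a restriction on the dimension.

\appendix

\section{Proofs and examples}\label{app:proofs}

\subsection{Proof of Proposition~\ref{prop:valid}}

Under the null, every $\theta_k\leq0$. Since $\hs$ is independent of half $1$,
\[
P(\psi_r=1)\leq\max_kP\bigl(Y_k^{(1)}-\theta_k>zS_k^{(1)}\bigr).
\]
It suffices to show that the last probability tends to $\alpha$ along every sequence of pairs $(P,k)$ with $P\in\mathcal P_{0,r}$. Fix such a sequence. Write $\zeta=\xi_k$, and let $\zeta_1,\ldots,\zeta_n$ be its copies in half $1$.

Lindeberg's theorem \citep[Theorem~27.2]{billingsley1995} says that rows of i.i.d.\ standardized variables satisfy $n^{-1/2}\sum_i\zeta_i\Rightarrow N(0,1)$ if $\mE[\zeta^2\mathds1\{|\zeta|\geq\delta\sqrt n\}]\to0$ for each $\delta\in(0,1)$. Here that expectation is at most $M_n/\delta$, so the theorem applies. Next, splitting each $\zeta_i^2$ at $|\zeta_i|=\sqrt n$ gives
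\[
\mE\Bigl|\frac1n\sum_i\zeta_i^2-1\Bigr|
\leq2\,\mE\bigl[\zeta^2\mathds1\{|\zeta|>\sqrt n\}\bigr]
+\Bigl(\frac1n\mE\bigl[\zeta^4\mathds1\{|\zeta|\leq\sqrt n\}\bigr]\Bigr)^{1/2}
\leq2M_n+\sqrt{M_n}.
\]
The sample standard deviation of the $\zeta_i$ thus tends to one in probability. By Slutsky's theorem, the probability in question tends to $\alpha$. \qed

\subsection{Proof of Theorem~\ref{thm:upper}}

By \eqref{eq:subg} and independence, $\mE\exp\{\lambda(Y_k^{(j)}-\theta_k)\}\leq\exp(\lambda^2\nu^2/2)$ for all real $\lambda$. Expanding at $\lambda=0$ gives $\mV(Y_k^{(j)})\leq\nu^2$, and the sample variance satisfies $\mE[(S_k^{(j)})^2]\leq\mV(Y_k^{(j)})$. Hence
\[
\mE\bigl|Y_k^{(j)}-\theta_k\bigr|\leq\nu,\qquad\mE S_k^{(j)}\leq\nu,\qquad\mE w_k\leq K .
\]
If $\theta_k>0$ and $U$ is any random variable, Markov's inequality gives
\begin{equation}\label{eq:markov}
P\bigl(Y_k^{(j)}\leq U\bigr)\leq P\bigl(|Y_k^{(j)}-\theta_k|+|U|\geq\theta_k\bigr)\leq\frac{\nu+\mE|U|}{\theta_k}.
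\end{equation}

Fix $s\in\Theta$ and set $t\coloneqq\eta\theta_s$. By assumption, $t\geq\eta A_n\sqrt\ell\geq\eta A_n$. If $Y_s^{(2)}/w_s>2t$, then $Y_{\hs}^{(2)}/w_{\hs}>2t$ by the choice of $\hs$, and so $Y_{\hs}^{(2)}>2t$ because $w_{\hs}\geq1$. Therefore
\[
P(\psi_r=0)\leq
\underbrace{P\bigl(Y_s^{(2)}\leq2tw_s\bigr)}_{\mathrm{(I)}}
+\underbrace{P\bigl(\theta_{\hs}>t,\ \psi_r=0\bigr)}_{\mathrm{(II)}}
+\underbrace{\sum_{k:\,\theta_k\leq t}P\bigl(Y_k^{(2)}>2t\bigr)}_{\mathrm{(III)}} .
\]

\noindent\textbf{Terms (I) and (II).}
Apply \eqref{eq:markov} with $U=2tw_s$ for (I). For (II), condition on $\hs=k$, which is independent of half $1$, and apply it with $U=zS_k^{(1)}$. This gives
\[
\mathrm{(I)}\leq\frac{\nu+2tK}{\theta_s}\leq\frac\nu t+2K\eta,
\qquad
\mathrm{(II)}\leq\frac{(1+|z|)\,\nu}{t}.
\]

\noindent\textbf{Term (III).}
Let $\theta_k\leq t$. By Chernoff's bound, the $k$th summand is at most $\exp\{-(2t-\theta_k)^2/(2\nu^2)\}$. If $k\in\mathbb C_r$, we use
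\[
2t-\theta_k\geq t\geq\eta A_n\sqrt\ell .
\]
Suppose that $k\notin\mathbb C_r$. The left inequality in \eqref{eq:confusion} holds because $\theta_k\leq\theta_s/2$. The right one must then fail, that is, $\theta_s-\theta_k>C_n\sqrt{\log d}$. Since $(1-\eta)\theta_k\leq t$,
\[
2t-\theta_k=\eta(\theta_s-\theta_k)+\bigl\{t-(1-\eta)\theta_k\bigr\}\geq\eta A_n\sqrt{\log d}.
\]
Put $b\coloneqq(\eta A_n)^2/(2\nu^2)$. We may assume $b\geq1$, as otherwise \eqref{eq:finite} is trivial. Using $\tau\leq e^\ell$, $\ell\geq1$ and $d\geq2$, we get
\[
\mathrm{(III)}\leq\tau e^{-b\ell}+d\,e^{-b\log d}\leq(e^\ell)^{1-b}+d^{1-b}\leq4\cdot2^{-b}.
\]

Adding the three bounds and using $t\geq\eta A_n$ proves \eqref{eq:finite}. Its right side does not depend on $P$, $d$ or $\tau$. If $C_n'\to\infty$, then $A_n\to\infty$, and the limit follows by letting first $n\to\infty$ and then $\eta\to0$. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}

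Put $h\coloneqq C_n\sqrt{(\log d)/n}$. Since $c\leq\sigma/2$, $\ell\leq2\log d$ and $C_n\geq\sigma$, we have $\varepsilon\leq h$. Choose $J\subseteq[d]\setminus\{r\}$ with $|J|=\tau+1$. Let $\bm\mu^{(0)}$ equal $0$ on $J\cup\{r\}$ and $h$ elsewhere. For $j\in J$, obtain $P_j$ from $P_0$ by lowering the $j$th mean to $-\varepsilon$.

Under $P_j$, the means indexed by $r$ and by $J\setminus\{j\}$ exceed the minimum by $\varepsilon\leq h$. The means outside $J\cup\{r\}$ exceed it by $h+\varepsilon>h$. Hence $\mathbb C_r=J\setminus\{j\}$ and $P_j\in\mathcal P_{1,r}(\varepsilon;\tau)$.

The likelihood ratio of $P_j$ to $P_0$ for the whole sample is
\[
L_j=e^{aZ_j-a^2/2},\qquad\text{where}\quad a\coloneqq\frac{\sqrt{2n}\,\varepsilon}{\sigma},\quad
Z_j\coloneqq-\frac{1}{\sigma\sqrt{2n}}\sum_{i=1}^{2n}X_{i,j}.
\]
Under $P_0$, the $Z_j$ are independent standard normal variables. The $L_j$ are therefore independent, with mean $1$ and variance $e^{a^2}-1$. Let $L$ be their average. We have $a^2\leq u\ell$ with $u\coloneqq2c^2/\sigma^2<1$, and $e^\ell=e\vee\tau$. By convexity of the exponential,
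\[
\mV_{P_0}(L)\leq\frac{e^{u\ell}-1}{\tau+1}\leq u\,\frac{e^\ell-1}{\tau+1}\leq2u=(1-\alpha-\beta)^2 .
\]
For every test $\psi$, it follows that
\[
\min_{j\in J}P_j(\psi=1)\leq\mE_{P_0}[\psi L]\leq P_0(\psi=1)+\mE_{P_0}|L-1|\leq P_0(\psi=1)+1-\alpha-\beta .
\]
This proves \eqref{eq:lower}. The limit follows because $P_0\in\mathcal P_{0,r}$ and $C_n\geq\sigma$ for all large $n$. \qed

\subsection{Proofs of Corollaries~\ref{cor:upper} and~\ref{cor:lower}}

The events $\{r\notin\widehat\Theta_{\mathrm{DA}}\}$ and $\{\psi_r=1\}$ are equal, so Theorem~\ref{thm:upper} gives the first corollary. For the second, apply \eqref{eq:lower} to $\psi=\mathds1\{r\notin\widehat\Theta\}$. Since $P_0\in\mathcal P$ and $r\in\Theta(P_0)$, the coverage assumption gives $\limsup_nP_0(\psi=1)\leq\alpha$. \qed

\subsection{Two examples}\label{app:examples}

These examples justify the comments in Sections~\ref{sec:intro} and~\ref{sec:conclusion}. The proofs above do not use them. In both, $r=1$, $\sigma=\varepsilon=1$ and $C_n'=\sqrt n$, and the confusion set is empty for large $n$.

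\paragraph{The noise-adjusted rule can select a distant index.}
In bounding their term (II), \citet[Appendix~A.2.2]{kim2025} claim that the event $\mu_{\hs}-\mu_\star>C_n\sqrt{(\log d)/n}$ has vanishing probability. Take $\bX=(1,G,3/4)^\top$ with $G\sim N(0,1)$, and let $\kappa<1/4$ and $C_n=o(\sqrt n)$. Then
\[
\frac{Y_2^{(2)}}{\sqrt n\,w_2}\to\kappa\quad\text{in probability},\qquad\frac{Y_3^{(2)}}{\sqrt n\,w_3}=\frac14 .
\]
Thus $P(\hs=3)\to1$. As $\mu_3-\mu_\star=3/4$, the event has probability tending to one. The faulty step bounds $\rho x$ above by $x$, where $\rho\leq1$ is a ratio of truncated standard deviations and $x$ is negative. The test still rejects in this example, because $\theta_3=\sqrt n/4$ is large.

\paragraph{Bounded variances do not suffice in arbitrary dimension.}
Let $C_n=\sqrt n$ and $d=2+n(n+1)^{2n}$. Let the first two coordinates be the constants $1$ and $0$. Let the others be independent, each equal to $-1$ with probability $p=(n+1)^{-2}$ and to $n$ otherwise. All variances are at most one. For $k\geq3$ and large $n$, we have $\mu_k\geq n-1>\sqrt{\log d}$, so $\mathbb C_1=\emptyset$. The hypotheses of Theorem~4.1 of \citet{kim2025} therefore hold with $\tau=0$.

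With probability at least $1-\exp\{-(d-2)p^n\}=1-e^{-n}$, some coordinate $k\geq3$ equals $-1$ throughout half $2$. Its median-of-means estimate is $-1$ for any choice of blocks, and $S_k^{(2)}=0$. Both robust rules prefer it to coordinate $2$, so both select an index $\geq3$. Given such a selection, the selected coordinate equals $n$ throughout half $1$ with probability at least $1-np$, and then the test does not reject. The power is at most $e^{-n}+np$, which tends to zero.

\end{document}
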